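\documentclass{llncs}

\usepackage{amsmath,amssymb}
\usepackage{times}

\let\doendproof\endproof
\renewcommand\endproof{~\hfill\qed\doendproof}

\newcommand{\CC}{\mathcal{C}}

\title{On the Book Thickness of Map Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
A \textit{book embedding} orders the vertices of a graph along a line and splits the edges into crossing-free \textit{pages}; the \textit{book thickness} is the least possible number of pages. A \textit{$k$-map graph} records which regions of a map touch, where at most $k$ regions meet at any point. These graphs generalize planar and 1-planar graphs, and their maximum book thickness was known to lie between $\lfloor 3k/4\rfloor$ and $3k+5$. We prove that $k/2+O(k^{2/3}s^{1/3})$ pages suffice if any two points share at most $s$ regions. In particular, filling the faces of a 3-connected plane graph with cliques gives a graph of book thickness $(1/2+o(1))k$, where $k$ is the size of the largest face. Thus the whole graph needs asymptotically no more pages than that one face. We also show that the threshold is sharp: the maximum book thickness is $(1/2+o(1))k$ if and only if $s=o(k)$, and some $k$-map graphs need $11k/12-O(1)$ pages.
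\end{abstract}

\section{Introduction}

A $p$-page book embedding of a graph consists of a linear order of its vertices and a partition of its edges into $p$ pages. No page may contain two edges $ab$ and $cd$ that \textit{cross}, that is, with $a<c<b<d$. Each page can be processed with one stack, and so the least possible $p$, the book thickness, is also called the stack number.

Bernhart and Kainen~\cite{BK79} showed that $K_n$ has book thickness $\lceil n/2\rceil$ for $n\ge4$. For planar graphs the answer is also known exactly. Yannakakis~\cite{Y89} embedded them in four pages, refining the peeling technique of Heath~\cite{H84}, and four pages are sometimes needed~\cite{BKKPRU20,Y20}.

Peeling also applies to graphs whose crossings are confined to the faces of a planar skeleton. The first examples were the 1-planar graphs, where the crossings can be confined to quadrangles. Bekos \textit{et al.}~\cite{BBKR17} embedded them in 39 pages. Alam, Brandenburg and Kobourov~\cite{ABK15} gave a bound of 16, and of 12 in the 3-connected case, and Brandenburg~\cite{B20,B23} lowered the general bound to 11 and then 10.

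Faces of size up to $k$ lead to the \textit{$k$-framed graphs} of Bekos \textit{et al.}~\cite{BDGGMR24} and to the closely related \textit{$k$-map graphs} of Chen, Grigni and Papadimitriou~\cite{CGP02}. Bekos \textit{et al.}\ proved that $k$-framed graphs have book thickness at most $3k+O(1)$. Brandenburg~\cite{B20} proved the upper bound $6\lfloor k/2\rfloor+5$ for $k$-map graphs, gave the lower bound $\lfloor 3k/4\rfloor$, and pointed to the gap as an open problem. A single face needs about $k/2$ pages. The upper bounds are six times as large, since they use three sets of pages per level and different sets for odd and even levels. This raises the question of when the faces really compete for pages.

In this paper we answer this question asymptotically. If any two faces share at most $s$ vertices, then $k/2+O(k^{2/3}s^{1/3})$ pages suffice. For 3-connected skeletons we have $s=2$, so the leading constant drops from $3$ to the optimal value $1/2$. The same holds whenever $s=o(k)$, and it fails otherwise. Without a restriction on $s$ we raise the lower bound to $11k/12-O(1)$. Hence the distinction between the 3-connected and the general case, which costs four pages in~\cite{ABK15}, is real for large faces: it changes the answer by a factor of at least $11/6-o(1)$. A similar effect is known for cyclic colorings of plane graphs~\cite{PT87}. Our bounds are asymptotic in $k$ and give no improvement for 1-planar graphs.

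\section{Preliminaries}

A \textit{witness} is a plane bipartite graph $W$ with a class $V$ of \textit{vertices} and a class $F$ of \textit{points}. We call the elements of $V\cup F$ \textit{nodes} and the edges of $W$ \textit{links}. The \textit{map graph} of $W$ has vertex set $V$, and two vertices are adjacent if some point is linked to both. It is a \textit{$k$-map graph} if all points have degree at most $k$; this is equivalent to the definition by regions~\cite{CGP02}. It is a \textit{$(k,s)$-map graph} if, in addition, any two points have at most $s$ common neighbors. For $1\le s\le k$, let $b(k,s)$ be the maximum book thickness of a $(k,s)$-map graph. Thus $b(k,k)$ is the maximum over all $k$-map graphs.

A \textit{$k$-framed graph} arises from a simple biconnected plane graph with faces of size at most $k$, its \textit{skeleton}, by adding edges inside the faces. Placing a point in each face shows that it is a subgraph of a $k$-map graph.

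A \textit{twist} in a vertex order is a set of pairwise crossing edges. Its edges have pairwise distinct ends. We use the following known facts. A clique on at most $k$ vertices fits on $\lceil k/2\rceil$ pages in any order, each page is an outerplanar graph, and an $n$-vertex graph on $p$ pages has at most $(p+1)n$ edges~\cite{BK79}. If no twist in an order has more than $t\ge2$ edges, then $O(t\log t)$ pages suffice for this order~\cite{D22}. All constants hidden in $O(\cdot)$ are absolute.

\begin{lemma}\label{lem:sparse}
Consider a planar bipartite graph with classes $X$ and $Y$, in which every node of $Y$ has degree at least two.
\begin{enumerate}
\item[(a)] If the nodes of $Y$ have distinct neighborhoods, there are at most $12|X|$ edges.
\item[(b)] If any two nodes of $X$ have at most $c$ common neighbors, there are at most $12c|X|$ edges.
\end{enumerate}
\end{lemma}
\begin{proof}
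In (a), the nodes of $Y$ of degree two correspond to the edges of a simple planar graph on $X$, so they account for at most $6|X|$ edges. If the other $y$ nodes account for $e$ edges, then $3y\le e\le 2(|X|+y)$, and hence $e\le 6|X|$. In (b), each neighborhood occurs at most $c$ times, and we apply (a).
\end{proof}

\begin{lemma}\label{lem:thin}
Let each element $e$ of a finite set $I$ have two sets $A_e$ and $B_e$. Suppose that $|A_e|\le c$ and that no object lies in more than $c$ of the sets $B_e$. Then $I$ has a subset of size at least $|I|/(2c^2+1)$ in which $A_e\cap B_{e'}=\emptyset$ for all $e\ne e'$.
\end{lemma}
\begin{proof}
Draw an arc from $e$ to $e'\neq e$ if $A_e$ meets $B_{e'}$. All outdegrees are at most $c^2$, so the underlying graph is $(2c^2+1)$-colorable. Take a largest color class.
\end{proof}

A \textit{$(\mu,N)$-list} on a set $U$ is a sequence $U_1,\dots,U_q$ of subsets of $U$ with $|U_i|\le\mu$ and $\sum_i|U_i|\le N$. Given an order of $U$, a \textit{chain} of length $m$ is a sequence $u_1<\dots<u_m$ with $u_a\in U_{i_a}$ for some indices $i_1\le\dots\le i_m$.

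\begin{lemma}\label{lem:chain}
Let $m\ge 30(\mu+\sqrt N)$. In a uniformly random order of $U$, a $(\mu,N)$-list has a chain of length $m$ with probability at most $2^{-m}$.
\end{lemma}
\begin{proof}
The number of choices for the indices $i_a$ and the elements $u_a\in U_{i_a}$ is at most the coefficient of $x^m$ in $\prod_i(1-|U_i|x)^{-1}$. Put $x=15/m$. Then $|U_i|x\le 1/2$, so the product is at most $e^{2Nx}\le e^m$, and the coefficient is at most $(em/15)^m$. Each choice is increasing with probability at most $1/m!\le(e/m)^m$. Finally, $e^2/15<1/2$.
\end{proof}

\section{Book Embeddings of Map Graphs with Small Overlap}
\label{sec:upper}

Let $G$ be a $(k,s)$-map graph with witness $W$. Components can be placed side by side, so we assume that $W$ is connected and has at least one point.

We give every vertex to one of its points and place the vertices of each point consecutively. The cliques on these intervals can then all use the same $\lceil k/2\rceil$ pages. The remaining edges are controlled by a sparse auxiliary graph $H$. We embed $H$ in a constant number of pages, which fixes the order of the intervals, and then we order each interval at random.

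\begin{lemma}\label{lem:owner}
Every vertex can be assigned to an adjacent point, its \textit{owner}, so that for each point $f$ the neighbors of $f$ that are not owned by $f$ have at most 12 different owners.
\end{lemma}
\begin{proof}
We order the points from last to first, and let each vertex be owned by its first point. Let $F'$ be the set of points not yet ordered. The \textit{trace} of a vertex is its set of neighbors in $F'$. By Lemma~\ref{lem:sparse}(a), some $f\in F'$ lies in at most 12 distinct traces of size at least two. Make $f$ the last point of $F'$. A neighbor of $f$ with another owner has one of these traces, and its trace determines its owner.
\end{proof}

Let $V_f$ be the set of vertices owned by $f$. The \textit{cell} of $f$ is the star on $\{f\}\cup V_f$; the cells partition the nodes. The neighbors of $f$ outside $V_f$ are \textit{foreign} to $f$. There are at most $12s$ of them.

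Every subgraph of $W$ has a node of degree at most three, so we can orient the links with all outdegrees at most three. A foreign vertex $v$ of $f$ is a \textit{pivot} of $f$ if its link is directed from $f$ to $v$.

For each point $f$ we define a tree $T_f\subseteq W$. It contains $f$ and the links from $f$ to its pivots. For each owner $g$ of a foreign vertex of $f$, it also contains one path $f,v,g$ with $v\in V_g$. Thus $T_f$ has at most 28 nodes. Each of them lies in the cell of $f$ or in the cell of a neighbor of $f$.

The \textit{auxiliary graph} $H$ has vertex set $V\cup F$, and two nodes are adjacent if they lie in a common tree $T_f$. For each edge of $H$ fix such a tree, and call the path between the ends in this tree the \textit{route} of the edge. A route has at most five nodes. Each of its inner nodes is $f$ or is a vertex owned by one of its ends. Hence, among edges of $H$ with pairwise distinct ends, every node lies on $O(1)$ routes.

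\subsection{Drawing the Auxiliary Graph}

The goal of this subsection is the following lemma.

\begin{lemma}\label{lem:aux}
The graph $H$ has a book embedding on $O(1)$ pages.
\end{lemma}

As in the algorithms of Heath~\cite{H84} and Yannakakis~\cite{Y89}, we peel $W$ into levels and alternate their directions. Here the levels are thick, and a node near the border of a level is placed with a deeper part of the graph that it can reach.

Contract the cells and run a breadth-first search from an arbitrary root cell. The \textit{depth} of a node is the depth of its cell. The depths within one tree $T_f$ differ by at most two. Let $T$ be a spanning tree of $W$ that consists of the cells and of one link for each edge of the search tree, rooted at the point of the root cell. The \textit{root path} of a node is its path to the root in $T$. Depth never increases along a root path, and each depth occurs at most three times on it. Let $\prec$ be the preorder of $T$ in which the children of each node are visited in clockwise order, starting from the link to its parent.

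\begin{lemma}\label{lem:planar}
Let $X$ and $Y$ be disjoint connected subgraphs of $W$, with $x_1,x_2\in X$ and $y_1,y_2\in Y$. Suppose that the root paths of $x_1,x_2$ avoid $Y$ and the root paths of $y_1,y_2$ avoid $X$. Then $x_1\prec y_1\prec x_2\prec y_2$ is impossible.
\end{lemma}
\begin{proof}
Suppose that this order occurs. The descendants of a node form an interval of $\prec$. So a node on the root paths of both $x_1$ and $x_2$ is on the root path of $y_1$, and is not in $X$. Similarly, no node on the root paths of both $y_1$ and $y_2$ is in $Y$.

Let $T'$ be the union of the four root paths. The \textit{branch} of each of the four nodes is the part of its root path that is not shared with the other three. By the above, $X$ meets $T'$ exactly in nonempty parts of the branches of $x_1$ and $x_2$. So $X$ contains a path between these branches that is otherwise disjoint from $T'$. The same holds for $Y$ and the branches of $y_1$ and $y_2$. The two paths are disjoint and lie in the only face of $T'$. But the boundary of this face meets the branches in the cyclic order $x_1,y_1,x_2,y_2$, a contradiction.
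\end{proof}

\subsubsection{Cores}

For $j\ge0$, a \textit{core of rank $j$} is a component of the subgraph of $W$ induced by the nodes of depth at least $10j$. The only core of rank 0 is $W$. Each core of rank $j\ge1$ lies in a unique core of rank $j-1$, its \textit{parent}. A core is a union of cells and contains all descendants in $T$ of its nodes. Distinct cores of rank $j$ are not adjacent, and a node outside such a core but adjacent to it has depth $10j-1$.

For a core $C$ of rank $j$, let $N(C)$ consist of the nodes of $C$ and of all trees $T_f$ that meet $C$. These nodes have depth at least $10j-2$. For $x\in N(C)\setminus C$, fix a tree $T_f$ that contains $x$ and meets $C$. Take a shortest path in $T_f$ from $x$ to $C$ and delete its last node. The result is the \textit{leash} of $x$ to $C$. For $x\in C$ the leash is empty.

Since $C$ is a union of cells, a nonempty leash consists of $x$, possibly a vertex owned by $x$, and possibly $f$. In the last case $f$ is adjacent to $C$. Consequently every node lies on leashes of at most 28 different nodes $x$.

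\begin{lemma}\label{lem:two}
Let $C$ and $C'$ be distinct cores of rank $j\ge1$. Consider a family of connected subgraphs of $W$, each of which meets or is adjacent to both $C$ and $C'$. Suppose that each member has $O(1)$ nodes, all of depth at least $10j-4$, and that every node lies in $O(1)$ members. Then the family has $O(1)$ members. In particular, $|N(C)\cap N(C')|=O(1)$.
\end{lemma}
\begin{proof}
Each member contains a path $Z$ outside $C\cup C'$ whose first node $z$ is adjacent to $C$ and whose last node is adjacent to $C'$. The node $z$ has depth $10j-1$. So its root path avoids $C\cup C'$ and has at most 12 nodes of depth at least $10j-4$.

If the family is large, Lemma~\ref{lem:thin} gives three disjoint paths $Z_1,Z_2,Z_3$ such that the root path of each first node $z_i$ avoids the other two. Let $R$ be the union of the parts of these root paths after their last visit to their own $Z_i$. Then $R$ contains the root and is connected. The sets $C,C',R$ and $Z_1,Z_2,Z_3$ form a $K_{3,3}$ minor of $W$, which is impossible.

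For the last statement, use for each $x\in N(C)\cap N(C')$ the union of $x$ and its two leashes.
\end{proof}

\begin{lemma}\label{lem:priority}
For each $j\ge1$, the cores of rank $j$ can be ordered so that, for every core $C$, only $O(1)$ nodes of $N(C)$ lie in $N(C')$ for some earlier core $C'$.
\end{lemma}
\begin{proof}
Let $\CC$ be any nonempty set of cores of rank $j$. A \textit{claim} is a pair $(x,C)$ with $C\in\CC$ such that $x\in N(C)\cap N(C')$ for some other $C'\in\CC$. We show that there are $O(|\CC|)$ claims. Then some core of $\CC$ has $O(1)$ claims; we put it last and repeat.

Suppose that $x$ lies in a core $C''\in\CC$ and in $N(C)$ for another $C\in\CC$. Some tree $T_f$ contains $x$ and meets $C$. Since $C$ and $C''$ are not adjacent, $f$ lies in neither and is adjacent to both. So $f$ has depth $10j-1$, and $(f,C)$ and $(f,C'')$ are claims. Charge $(x,C)$ and $(x,C'')$ to them. Each claim is charged $O(1)$ times. It therefore suffices to count the claims $(x,C)$ with $x$ outside the cores of $\CC$. For such $x$, the leashes to cores of $\CC$ avoid all cores of $\CC$.

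We use random sampling in the manner of Clarkson and Shor~\cite{CS89}. For each such claim $(x,C)$, fix another core $C'\in\CC$ with $x\in N(C')$. Select every node independently with probability $1/2$. The claim \textit{survives} if $x$ is selected and no other selected node has a leash that meets the leashes of $x$ to $C$ and $C'$. Only $O(1)$ nodes matter for this event, so in some outcome a constant fraction of the claims survives.

For each $x$, take the union of the leashes used by its surviving claims. The nonempty unions are connected and pairwise disjoint. Contract them and the cores of $\CC$, and keep only the links that join the ends of these leashes to their cores. We obtain a planar bipartite graph with an edge for every surviving claim, in which each contracted union has degree at least two. By Lemma~\ref{lem:two}, any two cores have $O(1)$ common neighbors. So Lemma~\ref{lem:sparse}(b) gives the bound $O(|\CC|)$.
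\end{proof}

\subsubsection{Placement of Nodes}

For a node $x$, consider the cores $C$ with $x\in N(C)$. Among those of highest rank, the first in the order of Lemma~\ref{lem:priority} is the \textit{home} of $x$. If the home has rank $i$, then the depth of $x$ is between $10i-2$ and $10i+9$.

The \textit{items} of a core $D$ of rank $i$ are the nodes with home $D$ and the children of $D$. Every item has a \textit{key}. A node is its own key, and the key of a child is any one of its nodes of depth $10i+10$. Sort the items by their keys, in the order $\prec$ if $i$ is even and in the reverse order if $i$ is odd. Replace each child recursively by its own sequence of nodes. This gives a sequence $L(D)$. Our order of $V\cup F$ is $\sigma=L(W)$, and each $L(D)$ is an interval of $\sigma$.

\subsubsection{Assigning Edges of $H$ to Pages}

An edge of $H$ \textit{belongs} to a core $D$ if each end has home $D$ or a child of $D$, and the two homes are not the same child.

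Every edge $xy$ belongs to some core. Indeed, suppose that the homes differ, and let the home $C$ of $y$ have the larger or equal rank $j\ge1$. Every tree $T_f$ containing $x$ has depth at least $10j-6$ throughout, and so lies in the parent $D$ of $C$. Hence the home of $x$ is $D$ or a child of $D$.

Suppose that two crossing edges belong to distinct cores $D$ and $D'$. Then $L(D)$ and $L(D')$ intersect, so we may assume that $D'$ is a descendant of $D$. If $D'$ is not a child of $D$, then the interval $L(D')$ contains no end of an edge belonging to $D$, and the edges cannot cross. Hence the edges of any twist belong to at most two cores. To prove Lemma~\ref{lem:aux}, it now suffices by~\cite{D22} to show the following.

\begin{lemma}\label{lem:twist}
A twist of edges belonging to one core $D$ has $O(1)$ edges.
\end{lemma}
\begin{proof}
Let $i$ be the rank of $D$. For an end $x$ of an edge of the twist, the \textit{item of $x$} is $x$ itself if its home is $D$, and its home otherwise. Let $\kappa(x)$ be the key of this item. Let $\beta(x)$ be $\{x\}$ in the first case, and the union of the home of $x$ and the leash of $x$ to it in the second. Then $\beta(x)$ is connected and contains $x$ and $\kappa(x)$.

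In both steps below we give each edge $e$ a connected subgraph $B_e$ with two \textit{marked} nodes of depth at most $10i+19$. It consists of the route of $e$, leashes of the ends of $e$, and children of $D$ that are not used for any other edge. All its nodes have depth at least $10i-4$, and every node lies in $O(1)$ of the sets $B_e$.

Let $A_e$ consist of the route, these leashes, and the nodes of depth at least $10i-4$ on the root paths of the marked nodes. Then $|A_e|=O(1)$. By Lemma~\ref{lem:thin}, we can pass to a constant fraction of the edges that is \textit{separated}: the sets $B_e$ are pairwise disjoint, and the root paths of the marked nodes of $e$ avoid $B_{e'}$ for all $e'\ne e$.

\medskip\noindent
\textbf{Step 1: for each child $C$ of $D$, only $O(1)$ edges of the twist have an end with home $C$.}
Write these edges as $xy$, where $y$ has home $C$, and suppose that there are sufficiently many.

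If $x\in N(C)$, then the home of $x$ is a core of the same rank that precedes $C$. By Lemma~\ref{lem:priority} this happens for $O(1)$ edges, and we discard them. For each remaining edge, no tree $T_f$ containing $x$ meets $C$. So the route and $\beta(x)$ avoid $C$, and $y\notin C$.

For any other child $C'$, only $O(1)$ of the ends $x$ have home $C'$. This follows from Lemma~\ref{lem:two}, applied to the unions of the route and the two leashes. Keeping a constant fraction of the edges, we may assume that the ends $x$ have distinct items and lie on the same side of $L(C)$.

Since the edges cross pairwise, the ends $x$ and the ends $y$ appear in the same order in $\sigma$. The ends $y$ are items of $C$, and $C$ and $D$ are sorted in opposite directions. So we can number the edges such that
\[
\kappa(x_1)\prec\kappa(x_2)\prec\cdots\qquad\text{and}\qquad y_1\succ y_2\succ\cdots .
\]
Discarding at most half of the edges and one more, we may assume that either $\kappa(x_a)\prec y_a$ for all $a$, or $\kappa(x_a)\succ y_a$ for all $a$.

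Let $B_a$ be the union of the route of $x_ay_a$, the set $\beta(x_a)$, and the leash of $y_a$ to $C$. Mark $\kappa(x_a)$ and $y_a$. Pass to three separated edges, numbered $1,2,3$ in the same order. Then
\[
\kappa(x_2)\prec y_3\prec y_2\prec y_1\qquad\text{or}\qquad y_3\prec y_2\prec y_1\prec\kappa(x_2).
\]
Let $Y$ be the union of $C$ and the leashes of $y_1$ and $y_3$. It is connected and disjoint from $B_2$. The root paths of $y_1$ and $y_3$ avoid $B_2$. The root paths of $\kappa(x_2)$ and $y_2$ avoid the two leashes. They also avoid $C$, because $C$ is closed under descendants and contains neither node. This contradicts Lemma~\ref{lem:planar} for $B_2$ and $Y$.

\medskip\noindent
\textbf{Step 2: the twist has $O(1)$ edges.}
By Step~1, we can keep a constant fraction of the edges so that all their ends have distinct items. For $e=xy$, let $B_e$ be the union of the route, $\beta(x)$ and $\beta(y)$. Mark $\kappa(x)$ and $\kappa(y)$. If the twist is large, it contains two separated edges. They cross in $\sigma$, so their keys alternate in $\prec$. This contradicts Lemma~\ref{lem:planar}.
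\end{proof}

\subsection{Drawing the Map Graph}

Fix a book embedding of $H$ with order $\sigma$ on $p=O(1)$ pages. Keep only the points in $\sigma$, and replace each point $f$ by the set $V_f$. This determines the vertex order of $G$ up to the orders within the intervals $V_f$.

An edge of $G$ is \textit{internal} if its ends have the same owner, and \textit{external} otherwise. For each external edge fix a point linked to both ends, its \textit{connector}. If the connector is $f$, then both owners lie in $T_f$, so they are adjacent in $H$.

\begin{lemma}\label{lem:pair}
For distinct points $g$ and $h$, there are $O(ks)$ edges of $G$ between $V_g$ and $V_h$.
\end{lemma}
\begin{proof}
Consider an edge $uv$ with $u\in V_g$, $v\in V_h$ and connector $f$. If $f=g$, then $v$ is a common neighbor of $g$ and $h$, so there are at most $ks$ such edges. The same holds if $f=h$. Otherwise both ends are foreign to $f$.

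If $u$ is not a pivot of $f$, then the link is directed from $u$ to $f$. There are at most $3k$ choices for the pair $(u,f)$, and then at most $s$ choices for $v$. The same count applies if $v$ is not a pivot. If both are pivots, then $uv$ is an edge of $H$, and $H$ has at most $2k(p+1)$ edges on $V_g\cup V_h$.
\end{proof}

Every subgraph of $H$ has a node of degree at most $d=2p+2$. So we can number the points such that each is adjacent in $H$ to at most $d$ points with a higher number. Let $E_g$ be the set of edges of $G$ between $V_g$ and the sets $V_h$ for which $h$ has a lower number than $g$. The sets $E_g$ partition the external edges.

We treat them with random orders, following the approach of Malitz~\cite{M94}. A uniformly random order of all vertices would destroy the intervals, so we randomize only within them. The main task is to describe $E_g$, whose size is not bounded in terms of $k$, by short lists.

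\begin{lemma}\label{lem:star}
The intervals $V_g$ can be ordered so that every twist in every set $E_g$ has $O(k^{2/3}s^{1/3})$ edges.
\end{lemma}
\begin{proof}
Put $\mu=k^{2/3}s^{1/3}$, and note that $s\le\sqrt{ks}\le\mu$. We order the intervals by increasing number. When we reach $g$, the order of all ends of $E_g$ outside $V_g$ is fixed.

Read the spine cyclically, starting with $V_g$. Two edges $uv$ and $u'v'$ of $E_g$ with $u,u'\in V_g$ and $u<u'$ cross exactly when $v<v'$. A list $U_1,\dots,U_q$ on $V_g$ \textit{describes} a subset of $E_g$ if each of its edges $uv$ can be given an index $a$ with $u\in U_a$, such that an edge with an earlier end $v$ never has a larger index. A twist in the subset then gives a chain of the same length.

We split $E_g$ into $O(1)$ subsets. Let $uv\in E_g$ have $u\in V_g$, $v\in V_h$ and connector $f$.

\medskip\noindent
\textbf{Case 1: $f=g$.}
Then $v$ is foreign to $g$, so a twist of such edges has at most $12s$ members.

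\medskip\noindent
\textbf{Case 2: $f\ne g$, and $u$ is not a pivot of $f$.}
Let $S_f$ be the set of vertices of $V_g$ whose link is directed to $f$. Then $|S_f|\le s$ and $\sum_f|S_f|\le 3k$. The edges with $v\in V_f$ are described by listing the sets $S_f$ in the order of the intervals $V_f$. This is an $(s,3k)$-list.

For the edges with $v$ foreign to $f$, take one copy of $S_f$ for each foreign vertex $v\notin V_g$ of $f$, and sort the copies by $v$. This is an $(s,36ks)$-list.

\medskip\noindent
\textbf{Case 3: $f\ne g$, and $u$ is a pivot of $f$.}
Then $u$ and $h$ lie in $T_f$, so $uh$ is an edge of $H$. Split these edges of $E_g$ according to the page of $uh$, and fix one page. For a point $h\neq g$, let $U_h$ be the set of its neighbors in $V_g$ on this page. We split further according to $|U_h|$.

First consider the points with $|U_h|=1$. List their sets in the order of the points, and merge consecutive equal sets. The resulting sequence has no subsequence $\{u\},\{u'\},\{u\},\{u'\}$ with $u\ne u'$, since the page would then contain two disjoint paths with alternating ends. So it is a Davenport--Schinzel sequence of order two, and its length is at most $2k-1$~\cite{DS65}. These edges are described by a $(1,2k)$-list.

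Since the page is outerplanar, any two vertices have at most two common neighbors on it. By Lemma~\ref{lem:sparse}(b), the sizes of the sets $U_h$ with $|U_h|\ge2$ sum to at most $24k$. So the edges with $2\le|U_h|\le\mu$ are described by a $(\mu,24k)$-list.

Finally, at most $24k/\mu$ points $h$ have $|U_h|>\mu$. By Lemma~\ref{lem:pair}, they account for $O(k^2s/\mu)=O(\mu^2)$ edges of $E_g$. One singleton for each edge gives a $(1,O(\mu^2))$-list.

\medskip
Thus, apart from Case~1, the set $E_g$ is described by $3p+2$ lists. Each is a $(\mu,O(\mu^2))$-list and does not depend on the order of $V_g$. By Lemma~\ref{lem:chain} and the union bound, some order of $V_g$ leaves no chain of length $c\mu$ in any of them, where $c$ is a sufficiently large constant. In this order every twist in $E_g$ has $O(\mu)$ edges.
\end{proof}

\begin{theorem}\label{th:upper}
Every $(k,s)$-map graph has a book embedding on $k/2+O(k^{2/3}s^{1/3})$ pages.
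\end{theorem}
\begin{proof}
Use the order from Lemma~\ref{lem:star}. The internal edges form cliques of size at most $k$ on disjoint intervals, so they fit on $\lceil k/2\rceil$ pages.

Within $E_g$, the relation ``$u<u'$ and $v<v'$'' is a partial order on the edges. Two edges cross exactly when they are comparable. A partial order splits into as many antichains as its longest chain has elements. So each $E_g$ fits on $\tau=O(k^{2/3}s^{1/3})$ pages.

It remains to let different sets $E_g$ share pages. Color the points properly in $H$ with $d+1$ colors. An edge of $E_g$ with an end in $V_h$ gets a \textit{type} with three entries: the page of $gh$ in $H$, the position of $g$ among the higher-numbered neighbors of $h$, and the color of $g$. There are at most $pd(d+1)$ types.

Consider two edges of the same type, with pairs $(g,h)$ and $(g',h')$, where $g\ne g'$. The second entry gives $h\ne h'$. The third gives $h\ne g'$ and $h'\ne g$. So the four points are distinct, and $gh$ and $g'h'$ do not cross in $\sigma$ by the first entry. Hence the two edges of $G$ do not cross. Each type therefore needs only $\tau$ pages.
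\end{proof}

Two faces of a 3-connected plane graph share at most two vertices. Also, the line graph of a planar graph is the map graph whose witness is the subdivision of that graph. Theorem~\ref{th:upper} with $s=2$ and $s=1$ gives the following bounds. The lower bounds come from a single clique.

\begin{corollary}\label{cor:three}
Every $k$-framed graph with a 3-connected skeleton has a book embedding on $k/2+O(k^{2/3})$ pages. If $k\ge4$ and some face of size $k$ is filled with a clique, then at least $k/2$ pages are needed.
\end{corollary}

\begin{corollary}
The line graph of a simple planar graph of maximum degree $\Delta$ has book thickness $\Delta/2+O(\Delta^{2/3})$.
\end{corollary}

\section{Book Embeddings of General Map Graphs}

We now show that the condition on the overlap cannot be relaxed. The lower bound in~\cite{B20} uses a single large clique. Counting edges in a lattice gives more.

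\begin{theorem}\label{th:lower}
For $1\le s\le k/6$,
\[
b(k,s)\ \ge\ \frac k2+\frac{3s(k-s)}{2(k-3s)}-\frac32\ \ge\ \frac k2+\frac{3s}{2}-\frac32 .
\]
In particular, some $k$-map graphs need $11k/12-O(1)$ pages.
\end{theorem}
\begin{proof}
Take a piece of the triangular lattice with $N$ sites and $M=(3-o(1))N$ edges, and let the sites be the points. Replace each lattice edge by $s$ parallel paths of length two, whose middle nodes are vertices. Add pendant vertices until every point has degree $k$. This is a witness of a $(k,s)$-map graph with
\[
n=Nk-Ms\ \text{ vertices}\qquad\text{and}\qquad m=N\binom k2-M\binom s2\ \text{ edges}.
\]
As $N$ grows,
\[
\frac mn\ \longrightarrow\ \frac{k(k-1)-3s(s-1)}{2(k-3s)}=\frac k2+\frac{3s(k-s)}{2(k-3s)}-\frac12 .
\]
A book embedding needs at least $m/n-1$ pages, which proves the inequality. For $s=\lfloor k/6\rfloor$ the bound is $11k/12-O(1)$.
\end{proof}

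The last bound also holds for $k$-framed graphs. Subdivide each edge of a large piece of the hexagonal lattice with $s=\lfloor k/6\rfloor-1$ vertices. Fill the inner faces with cliques, and triangulate the outer face with one new vertex. The result is $k$-framed and contains the graph above for the parameters $(6s,s)$. So Corollary~\ref{cor:three} fails for biconnected skeletons.

Since $b(k,s)$ is nondecreasing in $s$, Theorems~\ref{th:upper} and~\ref{th:lower} locate the threshold.

\begin{corollary}
Let $s=s(k)$ with $1\le s\le k$. Then $b(k,s)=(1/2+o(1))k$ as $k\to\infty$ if and only if $s=o(k)$.
\end{corollary}

\section{Conclusion}

We determined asymptotically the book thickness of $k$-framed graphs with a 3-connected skeleton, and of all $k$-map graphs with sublinear overlap. In these classes a largest face determines the answer, and this is no longer true once the overlap is linear in $k$.

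Three questions remain. For unrestricted $k$-map graphs, the leading constant now lies between $11/12$ and $3$. Is the lower bound from counting edges the truth? For 3-connected skeletons, can the error term $O(k^{2/3})$ be replaced by a constant? Finally, our constants are too large to say anything about small faces. In particular, we have not settled the question of Alam, Brandenburg and Kobourov~\cite{ABK15} of whether some 1-planar graph needs five pages.

\end{document}
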